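\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{dfn}{Definition}[section]

\begin{document}

\begin{center}
{\LARGE\bf The largest exceptional denominator\\[4pt] of Klein hypersurfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
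Pastrana and Villaflor proved that the Klein hypersurfaces of a fixed even dimension $n$ have finitely many exceptional denominators. We show that for every $n\ge6$ the largest one is exactly $2^{n+3}-2$. This proves their conjecture on the dimensions $4$, $6$ and $8$. Moreover, we describe by congruences all the exceptional denominators larger than $210\cdot6^{\sqrt{n+2}}$. These results come from a structure theorem for coverings of the odd Dirichlet characters by decomposition groups, which also gives the optimal bound for the order of a pure Gauss sum that is not semiprimitive.
\end{abstract}

\section*{Introduction}

The Hodge cycles of a Fermat variety are governed by an elementary condition on the characters of its diagonal automorphisms \cite{Shi79,Aok83}. Pastrana and Villaflor \cite{PV26} carried this description over to the Klein varieties
$$
Y^n_m=\{y_0^{m-1}y_1+y_1^{m-1}y_2+\cdots+y_{n+1}^{m-1}y_0=0\}\subseteq\P^{n+1}.
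$$
Throughout, $n\ge2$ is even and $m\ge3$. The variety $Y^n_m$ has a diagonal automorphism of order $d=\frac{(m-1)^{n+2}-1}{m}$, which splits the primitive middle cohomology into eigenspaces $V(i)$, $i\in\Z/d$. The space $V(0)$ is spanned by linear cycles and the others are lines. Let $\fB^n_m(\cK)$ be the set of $i\neq0$ such that $V(i)$ lies in the complex span of the Hodge classes, and let $\fD^n_m(\cK)$ be the subset coming from linear cycles of the Fermat variety of degree $md$ that covers $Y^n_m$. Then
$$
\fB^n_m(\cK)\setminus\fD^n_m(\cK)=\bigsqcup_{e\in\cE^n_m(\cK)}\frac de\cdot(\Z/e)^\times
$$
for a set $\cE^n_m(\cK)$ of divisors of $d$, the \textit{exceptional denominators}. The main theorem of \cite{PV26} says that $\cE^n(\cK):=\bigcup_m\cE^n_m(\cK)$ is finite. The bound given by its proof is out of reach of a computer search already for $n=4$. We find the optimal one.

\begin{thm}\label{thmA}
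For every even $n\ge6$,
$$
\max\cE^n(\cK)=2^{n+3}-2,
$$
and the maximum is attained in degree $m=2^{n+2}-2$. For $n=2,4$ the elements of $\cE^n(\cK)$ are at most $420$.
\end{thm}

To explain where this comes from, fix $e\mid d$ and put $G=(\Z/e)^\times/\langle1-m\rangle$. For $p^a\,\|\,e$ let $D_p\subseteq G$ be the image of the units that are congruent to a power of $p$ modulo $e/p^a$. This is the decomposition group of $p$ in the subfield of $\Q(\zeta_e)$ with Galois group $G$. A set $S$ of primes dividing $e$ is a \textit{cover} if every odd character of $G$ is trivial on $D_p$ for some $p\in S$. By a criterion of Aoki, $e$ is exceptional if and only if $-1\ne1$ in $G$ and a cover exists. We prove that the primes of a minimal cover are very close to being completely split.

\begin{thm}\label{thmB}
Let $e\in\cE^n_m(\cK)$ and let $S$ be a cover with $k$ elements, minimal under inclusion. Then $-1$ and the groups $D_p$, $p\in S$, generate a subgroup of $G$ whose order divides $2^k$. For every odd $k$ there are examples with a unique minimal cover, consisting of $k$ primes, in which this order equals $2^k$.
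\end{thm}

As a consequence, all but the smallest exceptional denominators have an explicit description.

\begin{thm}\label{thmC}
Let $e$ be a divisor of $d$ such that $-1$ is not a power of $1-m$ modulo $e$. Say that $e$ is \emph{split} if $e=p^aM$, with $p$ prime, $a\ge1$ and $p\nmid M$, in such a way that
\begin{itemize}
\item[(i)] $1-m$ generates $(\Z/p^a)^\times$,
\item[(ii)] the order of $1-m$ modulo $M$ is prime to $\varphi(p^a)$,
\item[(iii)] $p$ is a power of $1-m$ modulo $M$.
\end{itemize}
Every split $e$ belongs to $\cE^n_m(\cK)$, and every other element of $\cE^n_m(\cK)$ satisfies
$$
e\le210\cdot6^{\sqrt{n+2}}.
$$
\end{thm}

We give three applications. The first is to small dimensions, where \cite{PV26} lists the exceptional denominators found by a computer search and conjectures that there are no others.

\begin{cor}\label{corD}
Conjecture 1 of \cite{PV26} is true: for $n=4,6,8$ and every $m$, the inclusions of \cite[Theorem 4.1]{PV26} are equalities. The list for $n=10$ in \cite[Remark 4.2]{PV26} is complete as well. In the next dimension,
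$$
\cE^{12}(\cK)=\{254,\ 508,\ 762,\ 3279,\ 6558,\ 10922,\ 32766\}.
$$
\end{cor}

The second determines how many exceptional Hodge characters a Klein variety can have.

\begin{cor}\label{corE}
As $n\to\infty$, we have $\max_m|\fB^n_m(\cK)\setminus\fD^n_m(\cK)|=2^{n+2}+O(3^{n/2})$.
\end{cor}

The third concerns Gauss sums. Let $\ell$ be a prime of order $f$ modulo $e$. The Gauss sum of a character of order $e$ of $\F_{\ell^f}^\times$ is called \textit{pure} if some positive power of it is rational, and \textit{semiprimitive} if $-1$ is a power of $\ell$ modulo $e$.

\begin{cor}\label{corF}
For every $f\ge8$, the largest $e$ for which such a Gauss sum is pure and not semiprimitive, for some $\ell$, is $2^{f+1}-2$.
\end{cor}

The arithmetic problem behind $\cE^n(\cK)$ was first studied in this last language. The split examples are due to Evans \cite{Eva81}. Aoki \cite[Theorem 1.2]{Aok04} proved that for fixed $f$ there are finitely many $e$, a statement which contains the finiteness of $\cE^n(\cK)$. For odd $f$ he showed that $e\mid2(2^{4f}-1)$ \cite[Corollary 5.2]{Aok04}. Complete lists were obtained by Aoki \cite{Aok97} for $f\le4$ and by Momihara \cite{Mom20} for eight odd values of $f$ up to $23$. Pomerance and Ulmer \cite{PU12} proved a finiteness theorem for the related notion of balanced subgroup. Our proof does not follow these works. It treats all primes at once, through a Hall-type lemma on coset coverings that is essentially due to Szegedy \cite{Sze07}. The new point is that, because $\langle1-m\rangle$ is cyclic, the decomposition groups in a minimal cover have no odd part.

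The recent preprint \cite{OAI26} proves the Hodge conjecture for CM abelian varieties. Through \cite{SK79} and the Fermat covering, this makes all the classes above algebraic. It does not tell which classes exist, and we do not use it. We also point out what is left open here: we have no closed list of the non-split denominators valid for all $n$, and we do not claim that the bound in Theorem \ref{thmC} is optimal. The examples in Theorem \ref{thmB} show that such a list must allow covers with arbitrarily many primes.

In Section \ref{sec1} we translate the problem into a question on covers. Section \ref{sec2} contains the proof of Theorem \ref{thmB}. In Section \ref{sec3} we deduce Theorems \ref{thmA} and \ref{thmC} and Corollaries \ref{corE} and \ref{corF}. Section \ref{sec4} is devoted to Corollary \ref{corD}. The assertions of that corollary for $n\le10$ are the only ones that depend on the computations of \cite{PV26}.

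\section{Hodge characters and decomposition groups}\label{sec1}

For $x\in\Z/e$ let $\overline x\in\{0,\ldots,e-1\}$ be its remainder.

\begin{dfn}
A subgroup $H$ of $U=(\Z/e)^\times$ is \textit{pure} if $\sum_{x\in H}\overline{tx}=e|H|/2$ for all $t\in U$.
\end{dfn}

For the Klein variety $Y^n_m$ we write $N=n+2$ and $u=1-m$, so that
$$
d=-(1+u+\cdots+u^{N-1}).
$$
If $e\mid d$, then $u^N\equiv1\pmod e$. The only input we need from geometry is the following.

\begin{prop}[{\cite[Proposition 2.2 and Remark 3.1]{PV26}}]\label{prop:PV}
We have $e\in\cE^n_m(\cK)$ if and only if $e\mid d$ and the subgroup $\langle u\rangle\subseteq(\Z/e)^\times$ is pure and does not contain $-1$.
\end{prop}

In \cite{PV26} the last two conditions read as follows: $(1,u,\ldots,u^{N-1})$ is a Hodge character of the Fermat variety of degree $e$, and $e\nmid u^h+1$ for all $h\mid N/2$. They agree with ours because this vector lists every element of $\langle u\rangle$ equally often, and because the order of $u$ divides $N$.

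From now on $H=\langle u\rangle$ is any cyclic subgroup of $U$ with $-1\notin H$, and $G=U/H$. For $p^a\,\|\,e$ we use the Chinese remainder theorem to define the subgroups
$$
I_p=(\Z/p^a)^\times\times\{1\},\qquad\widetilde D_p=(\Z/p^a)^\times\times\langle p\rangle
$$
of $U=(\Z/p^a)^\times\times(\Z/(e/p^a))^\times$. Thus $D_p$ is the image of $\widetilde D_p$ in $G$. Covers are defined as in the introduction. Since $-1\notin H$, the group $G$ has odd characters, so a cover is never empty. We recall the proof of Aoki's criterion \cite[Proposition 2.1]{Aok04}, see also \cite[Proposition 3.1]{PV26}.

\begin{prop}\label{prop:aoki}
$H$ is pure if and only if there is a cover.
\end{prop}

\begin{proof}
The function $F(t)=\sum_{x\in H}(\overline{tx}/e-\frac12)$ factors through $G$ and satisfies $F(-t)=-F(t)$. So it vanishes if and only if it is orthogonal to every odd character $\chi$ of $G$. If $\chi^*$ is the primitive character inducing $\chi$, then
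$$
\sum_{t\in U}F(t)\chi(t)=|H|\cdot B_{1,\chi^*}\prod_{p\mid e}(1-\chi^*(p)).
$$
The generalized Bernoulli number $B_{1,\chi^*}$ is non-zero because $\chi^*$ is odd. Finally, $\chi^*(p)=1$ if and only if $\chi$ is trivial on $D_p$.
\end{proof}

\begin{prop}\label{prop:split}
Let $e=p^aM$ with $a\ge1$ and $p\nmid M$. Then $\{p\}$ is a cover if and only if $u$ generates $(\Z/p^a)^\times$, its order modulo $M$ is prime to $\varphi(p^a)$, and $p\in\langle u\rangle$ modulo $M$. In this case, if $|H|$ divides $N$,
\begin{equation}\label{eq:split}
\varphi(p^a)\mid N\qquad\text{and}\qquad M\mid p^{N/\varphi(p^a)}-1.
\end{equation}
\end{prop}

\begin{proof}
The odd characters generate the character group of $G$. So $\{p\}$ is a cover if and only if $D_p=1$, that is, $\widetilde D_p\subseteq H$. The first two conditions say that $I_p\subseteq H$, and given this the third says that $\widetilde D_p\subseteq H$. In that case $|\widetilde D_p|=\varphi(p^a)\ord_M(p)$ divides $N$.
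\end{proof}

\section{Minimal covers}\label{sec2}

Let $A$ be a finite abelian $2$-group and $(A_v)_{v\in J}$ a finite family of subgroups. For $J'\subseteq J$ let $A_{J'}$ be the subgroup generated by the $A_v$, $v\in J'$, and define the \textit{deficiency}
$$
\delta(J')=|J'|-\log_2|A_{J'}|.
$$
Since $A_{J_1\cap J_2}\subseteq A_{J_1}\cap A_{J_2}$, we have
$$
\delta(J_1\cap J_2)+\delta(J_1\cup J_2)\ge\delta(J_1)+\delta(J_2).
$$
Hence, among the subsets of $J$ on which $\delta$ is maximal, there is one contained in all the others.

The next lemma is a form of Szegedy's inequality for minimal coset coverings \cite{Sze07}, and an analogue of Tarsi's lemma on unsatisfiable formulas \cite{AL86}. We prove it by the usual induction for Hall's marriage theorem. Given characters $\psi_v$ of $A_v$, we say that a character $\chi$ of $A$ \textit{avoids} $J'$ if $\chi|_{A_v}\ne\psi_v$ for all $v\in J'$.

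\begin{lemma}\label{lem:hall}
Suppose that $J_0$ maximizes $\delta$ among the subsets of $J$. If some character of $A$ avoids $J_0$, then some character of $A$ avoids $J$.
\end{lemma}

\begin{proof}
We use induction on $|J|$, the case $J=\varnothing$ being trivial.

Assume first that $J_0\neq\varnothing$ and let $\chi_0$ avoid $J_0$. For every character $\eta$ of $A/A_{J_0}$, the product $\chi_0\eta$ also avoids $J_0$. For $v\notin J_0$ let $\bar A_v$ be the image of $A_v$ in $A/A_{J_0}$. The equality $(\chi_0\eta)|_{A_v}=\psi_v$ holds for at most one value of $\eta|_{\bar A_v}$. Call this value $\bar\psi_v$, choosing it arbitrarily if there is none. For the family $(\bar A_v)$, the deficiency of $J'\subseteq J\setminus J_0$ is $\delta(J'\cup J_0)-\delta(J_0)\le0$, so the empty set maximizes it. By induction some $\eta$ avoids $J\setminus J_0$ with respect to the $\bar\psi_v$, and then $\chi_0\eta$ avoids $J$.

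Assume now that $J_0=\varnothing$, so that $\delta\le0$ on all subsets. In particular every $A_v$ is non-trivial, which settles the case $|J|=1$. Let $|J|\ge2$. If $\delta(J_1)=0$ for a non-empty proper subset $J_1$, then by induction some character avoids $J_1$, and we apply the previous paragraph to $J_1$. Otherwise $\delta\le-1$ on all non-empty proper subsets. Pick $w\in J$, replace $A_w$ by a subgroup of order $2$, and restrict $\psi_w$ to it. For the new family $\delta(\{w\})=0$, and $\delta(J')\le\delta(J'\setminus\{w\})+1\le0$ for all $J'\supsetneq\{w\}$. So we are in the case just treated, and a character avoiding $J$ for the new family does so for the old one.
\end{proof}

\begin{thm}\label{thm:structure}
Let $H\subseteq(\Z/e)^\times$ be a cyclic subgroup with $-1\notin H$, and let $S$ be a minimal cover with $k$ elements. Then the subgroup $G_S\subseteq G$ generated by $-1$ and the $D_p$, $p\in S$, has order dividing $2^k$.
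\end{thm}

\begin{proof}
Put $D_\infty=\langle-1\rangle\subseteq G$. Every character of $G$ is trivial on $D_v$ for some $v\in S\cup\{\infty\}$. Let $T\subseteq S\cup\{\infty\}$ be a minimal subset with this property. Since $T\setminus\{\infty\}$ is a cover, $T$ is either $S$ or $S\cup\{\infty\}$. In both cases it is enough to show that the $D_v$, $v\in T$, generate a group of order dividing $2^{|T|-1}$.

Write $G=A\times B$ and $D_v=A_v\times B_v$, where $A$ and $A_v$ are $2$-groups and $B$ and $B_v$ have odd order. We use the deficiency of the family $(A_v)_{v\in T}$, and we put $\Delta(J)=\max_{J'\subseteq J}\delta(J')$. Call $J\subseteq T$ \textit{full} if every character of $A$ is trivial on $A_v$ for some $v\in J$. The set $T$ is full and the empty set is not. Lemma \ref{lem:hall}, with all $\psi_v$ trivial, gives:
\begin{equation}\label{eq:full}
\begin{gathered}
\text{if $J$ is full, then every $J_0\subseteq J$ with $\delta(J_0)=\Delta(J)$ is full,}\\
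\text{and in particular $\Delta(J)\ge1$.}
\end{gathered}
\end{equation}

\textit{Step 1: $\Delta(T)\le3$.} As $H$ is cyclic, it contains at most one element $\tau$ of order $2$. If $\tau$ exists, choose a prime $p_0$ such that the component of $\tau$ in $I_{p_0}$ is non-trivial. Otherwise put $p_0=2$. For $J\subseteq T$ let $J'=J\setminus\{\infty,2,p_0\}$. The Sylow $2$-subgroup of $\prod_{p\in J'}I_p$ has order at least $2^{|J'|}$, because these primes are odd. It contains no element of $H$ of order $2$, so it injects into $G$, and its image lies in $A_J$. Thus $|A_J|\ge2^{|J|-3}$.

\textit{Step 2: let $P=\{v\in T:B_v\ne1\}$. If $R\subseteq P$ and $|R|\le3$, then $T\setminus R$ is full.} We may assume that $R\neq\varnothing$. For $v\in R$, the characters of $B$ trivial on $B_v$ form a subgroup of index at least $3$. These subgroups share the identity, so their union has at most $1+3(|B|/3-1)<|B|$ elements. Hence some character $\theta$ of $B$ is non-trivial on $B_v$ for all $v\in R$. If $\chi$ is any character of $A$, then $\chi\theta$ is trivial on some $D_v$ with $v\in T$. This $v$ is not in $R$, and $\chi$ is trivial on $A_v$.

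\textit{Step 3: $P=\varnothing$.} Suppose not. Then every full set meets $P$. Indeed, a full set $J$ disjoint from $P$ would be a proper subset of $T$ with $D_v=A_v$ for all $v\in J$, against the minimality of $T$.

Now let $J$ be full and let $J_0$ be the smallest subset of $J$ with $\delta(J_0)=\Delta(J)$. By \eqref{eq:full} it is full, so it contains some $v\in P$. Every subset of $J$ of maximal deficiency contains $v$, and therefore
$$
\Delta(J\setminus\{v\})\le\Delta(J)-1.
$$
Starting from $T$ we can apply this three times, since by Step 2 the sets obtained remain full. By Step 1 we end with a full set $J$ with $\Delta(J)\le0$, contradicting \eqref{eq:full}.

We have shown that $D_v=A_v$ for all $v\in T$. So no proper subset of $T$ is full, and \eqref{eq:full} gives $\delta(T)=\Delta(T)\ge1$. This says that $|A_T|$ divides $2^{|T|-1}$.
\end{proof}

\begin{cor}\label{cor:div}
In the situation of Theorem \ref{thm:structure}, write $e=EM$, where $E=\prod_{p\in S}p^{v_p(e)}$. Let $W\subseteq(\Z/M)^\times$ be the subgroup generated by $-1$ and the primes of $S$. Then
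$$
\varphi(E)\cdot|W|\quad\text{divides}\quad2^k\cdot|H|.
$$
\end{cor}

\begin{proof}
The subgroup of $U$ generated by $-1$ and the $\widetilde D_p$, $p\in S$, is $(\Z/E)^\times\times W$. It maps onto $G_S$ with kernel contained in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion follows from Proposition \ref{prop:PV} and Theorem \ref{thm:structure}. For the second, let $k$ be odd and put $b_0=7$. We choose successively primes $b_1<\cdots<b_k$, larger than $7$ and congruent to $3$ modulo $4$, such that the numbers $(b_j-1)/2$, $0\le j\le k$, are pairwise coprime and
$$
\Big(\frac{b_j}{b_0}\Big)=(-1)^{k-j}\quad(1\le j\le k),\qquad\Big(\frac{b_j}{b_i}\Big)=1\quad(1\le i<j\le k).
$$
Dirichlet's theorem allows this. Indeed, coprimality only asks that $b_j\not\equiv1$ modulo finitely many odd primes, and modulo each $b_i$ there is a quadratic residue different from $1$.

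Let $e=b_0b_1\cdots b_k$. Take $u$ of order $3$ modulo $7$ and a primitive root modulo $b_1,\ldots,b_k$. Then $H=\langle u\rangle$ is generated by the elements of odd order of $U$ and by $(1,-1,\ldots,-1)$. Hence $-1\notin H$ and $|G|=2^k$. Put $n+2=|H|$ and take $m\equiv1-u\pmod e$. Since $u-1$ is prime to $e$, we have $e\mid d$. The odd characters of $G$ are
$$
\chi_Z=\Big(\frac{\cdot}{b_0}\Big)\prod_{1\le i\le k,\ i\notin Z}\Big(\frac{\cdot}{b_i}\Big),\qquad Z\subseteq\{1,\ldots,k\},\quad|Z|\text{ odd}.
$$
For $j=\max Z$, quadratic reciprocity gives $\chi_Z(b_j)=(-1)^{k-j}(-1)^{k-j}=1$. So $S=\{b_1,\ldots,b_k\}$ is a cover and $e\in\cE^n_m(\cK)$. The conductor of $\chi_{\{j\}}$ is $e/b_j$, so every cover contains $b_j$. Finally $G_S=G$, since $-1$ and the $I_{b_j}$, $j\ge1$, generate $U$ modulo elements of odd order.
\end{proof}

\section{Bounds for the exceptional denominators}\label{sec3}

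For an integer $E$ with $k\ge2$ distinct prime factors we set
$$
\nu(E)=\frac{\varphi(E)}{2^{k-1}}=2\prod_{r^a\|E}\frac{\varphi(r^a)}2 .
$$
It is an integer, divisible by $(r-1)/2$ for every odd prime $r\mid E$.

\begin{lemma}\label{lem:size}
Let $\nu=\nu(E)$ and let $p<q$ be the two smallest primes dividing $E$.
\begin{itemize}
\item[(i)] $E\le\frac{15}2\nu^2$.
\item[(ii)] $(p-1)(q-1)\le2\nu$ and $pq\le4\nu+2$. In particular $p=2$ if $\nu<4$, $p\le3$ if $\nu<12$, and $p\le5$ if $\nu<30$.
\item[(iii)] $E\le15\nu$ if $\nu<6$, $E\le35\nu$ if $\nu<30$, and $E\le510$ if $\nu\mid16$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $E/\nu^2\le\frac14\prod_{r\mid E}\frac{4r}{(r-1)^2}$. The factors are $8,3,\frac54$ for $r=2,3,5$, and less than $1$ for $r\ge7$. This gives (i). The first inequality of (ii) is clear from the definition. The second follows from it, as $pq=2(p-1)(q-1)+2-(p-2)(q-2)$.

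For (iii) we use $E/\nu=\frac12\prod_{r\mid E}\frac{2r}{r-1}$. If $k\ge4$ then $\nu\ge\nu(210)=6$, and if $k\ge5$ then $\nu\ge\nu(2310)=30$. So in the first two cases $E/\nu$ is at most its value at $E=30$ and $E=210$, namely $15$ and $35$. If $\nu\mid16$, the primes dividing $E$ are among $2,3,5,17$, and $E/\nu\le\frac{255}8$.
\end{proof}

Let $H$ be a pure cyclic subgroup of $(\Z/e)^\times$ with $-1\notin H$, and let $N$ be any multiple of $|H|$. We say that $H$ is \textit{non-split} if it has no cover with one element. In that case fix a minimal cover $S$, take $E,M,W$ as in Corollary \ref{cor:div}, and let $\nu,p,q$ be as in Lemma \ref{lem:size}. The corollary gives
\begin{equation}\label{eq:key}
\nu\cdot|W|\ \text{ divides }\ 2N.
\end{equation}
We separate two cases.

If $M\le4$, then $\nu(e)$ equals $\nu$ or $\nu/2$, and so
\begin{equation}\label{eq:smallM}
\nu(e)\mid2N,\qquad e\le30N^2.
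\end{equation}

If $M\ge5$, write $|W|=2h$. Among any $h+1$ distinct positive integers composed of primes of $S$, two agree modulo $M$ up to sign. Dividing them by their greatest common divisor, we get coprime integers $x\ne y$ with $M\le x+y\le xy+1$. We apply this to $1,p,\ldots,p^h$, and to the numbers $p^iq^j$ with $0\le i,j\le\lfloor\sqrt h\rfloor$. Together with \eqref{eq:key} this gives
\begin{equation}\label{eq:largeM}
\nu h\mid N,\qquad M\le p^h+1,\qquad M\le(pq)^{\lfloor\sqrt h\rfloor}+1.
\end{equation}

\begin{prop}\label{prop:nonsplit}
If $H$ is non-split, then $e\le210\cdot6^{\sqrt N}$.
\end{prop}

\begin{proof}
For real $x\ge1$ we have the elementary inequalities
$$
x^4\le6^x,\qquad x^6\le4\cdot6^x,\qquad4x^2+2\le6^x.
$$
If $M\le4$, the claim follows from \eqref{eq:smallM} and the first inequality at $x=\sqrt N$. If $M\ge5$, put $x=\sqrt\nu$ and $s=\lfloor\sqrt h\rfloor\ge1$, so that $xs\le\sqrt N$. By Lemma \ref{lem:size} and \eqref{eq:largeM},
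$$
e\le\tfrac{15}2x^4\big((4x^2+2)^s+1\big)\le\tfrac{15}2x^4\cdot7x^2\cdot6^{x(s-1)}\le210\cdot6^{xs}.\qedhere
$$
\end{proof}

Theorem \ref{thmC} follows from Propositions \ref{prop:PV}, \ref{prop:aoki}, \ref{prop:split} and \ref{prop:nonsplit}. We now prove the optimal bound.

\begin{thm}\label{thm:sharp}
Let $H\subseteq(\Z/e)^\times$ be a pure cyclic subgroup with $-1\notin H$, whose order divides $N$. If $N\ge8$, then $e\le2^{N+1}-2$. If $N\le6$, then $e\le420$.
\end{thm}

\begin{proof}
Suppose first that some $\{p\}$ is a cover, and write $e=p^aM$ as in Proposition \ref{prop:split}. If $p^a=2$, then \eqref{eq:split} gives $e\le2^{N+1}-2$. Otherwise $\phi=\varphi(p^a)$ is even, $p^a\le2\phi$ and $p\le\phi+1\le3^{\phi/2}$. So \eqref{eq:split} gives
$$
e<p^a\cdot p^{N/\phi}\le2\phi(\phi+1)\,3^{-\phi/2}\cdot3^{N/2}<5\cdot3^{N/2}.
$$
The last number is at most $135$ for $N\le6$, and less than $2^{N+1}-2$ for $N\ge8$.

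Suppose now that $H$ is non-split. For $N\ge18$ we have $210\cdot6^{\sqrt N}<2^{N+1}-2$. Indeed, at $N=18$ the left side is less than $430000$ and the right side is $524286$, and from there on the left side grows by a factor less than $2$ at each step. By Proposition \ref{prop:nonsplit} we may thus assume that $N\le17$.

Let $M\le4$. For $N\ge11$, \eqref{eq:smallM} gives $e\le30N^2<2^{N+1}-2$. For smaller $N$ we apply Lemma \ref{lem:size}(iii) to $e$, using $\nu(e)\mid2N$. We get $e\le700$ for $N=9,10$, $e\le510$ for $N=8$, and $e\le420$ for $N\le6$.

Let $M\ge5$. If $h=1$, then $p\ge5$ by \eqref{eq:largeM}, and so $\nu\ge12$. Hence the following table contains all possible pairs with $\nu h\le17$. Its entries come from Lemma \ref{lem:size} and \eqref{eq:largeM}, and its last column from $N\ge\nu h$.
\begin{center}
\begin{tabular}{@{}llllll@{}}
\toprule
$\nu$ & $h$ & $E\le$ & $M\le$ & $e\le$ & $N\ge$\\
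\midrule
$1$ & $2,\ldots,8$ & $6$ & $37$ & $222$ & $2$\\
$1$ & $9,\ldots,17$ & $6$ & $136$ & $816$ & $9$\\
$2,3$ & $\ge2$ & $15\nu$ & $2^h+1$ & $30(2^{N/2}+1)$ & $4$\\
$4$ (with $p=2$) & $2$ & $60$ & $5$ & $300$ & $8$\\
$4$ (with $p=3$) & $2$ & $15$ & $10$ & $150$ & $8$\\
$5,\ldots,8$ & $2$ & $35\nu$ & $10$ & $175N$ & $10$\\
$4,5$ & $3,4$ & $15\nu$ & $3^h+1$ & $4920$ & $12$\\
$12,\ldots,17$ & $1$ & $35\nu$ & $6$ & $3570$ & $12$\\
\bottomrule
\end{tabular}
\end{center}
Three rows need a comment. In the second, $E=6$, and we use the $18$ integers $2^i3^j\le72$ to get $M\le64+72$. In the third, we use $45(2^h+1)\le30(2^{3h/2}+1)$ for $h\ge2$. In the fifth, $\nu=4$ and $p=3$ force $E=15$. In each row the bound for $e$ is at most $2^{N+1}-2$ when $N\ge8$. When $N\le6$ only the first and third rows occur, and $e\le270$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The upper bounds are Theorem \ref{thm:sharp} with $N=n+2$. Let $m=2^N-2$ and $e=2(2^N-1)$. Then $u=1-m$ is odd and $u\equiv2\pmod{2^N-1}$. So $1+u+\cdots+u^{N-1}$ is divisible by $2^N-1$, and it is even because $N$ is. Thus $e\mid d$. The powers of $2$ modulo $2^N-1$ are $1,2,\ldots,2^{N-1}$, and none of them is $-1$. Hence $e$ is split, with $p^a=2$, and $e\in\cE^n_m(\cK)$.
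\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
We must estimate $\sum_{e\in\cE^n_m(\cK)}\varphi(e)$. By \eqref{eq:split}, the split denominators attached to a given $p^a$ contribute at most $\phi\,p^{N/\phi}$, where $\phi=\varphi(p^a)$ divides $N$. This is $2^N$ for $p^a=2$ and $O(3^{N/2})$ for $p^a=3,4$. There are at most $2N$ other values of $p^a$. For them $\phi\ge4$ and $p\le\phi+1\le5^{\phi/4}$, so together they contribute $O(N^25^{N/4})$. The non-split denominators contribute $O(36^{\sqrt N})$ by Theorem \ref{thmC}. This proves the upper bound.

For $m=2^N-2$ and $M\mid2^N-1$, the number $2M$ is exceptional unless $M\mid2^h+1$ for some $h\mid N/2$. So for this $m$ the sum is at least $2^N-1-\sum_{h\mid N/2}(2^h+1)=2^N-O(2^{N/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corF}]
By Stickelberger's theorem, the Gauss sum is pure if and only if $\langle\ell\rangle\subseteq(\Z/e)^\times$ is pure (see \cite[\S2.2]{Mom20}). So Theorem \ref{thm:sharp} with $N=f$ gives the upper bound. By Propositions \ref{prop:aoki} and \ref{prop:split}, it is attained for any odd prime $\ell\equiv2\pmod{2^f-1}$.
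\end{proof}

\section{Klein varieties of small dimension}\label{sec4}

The search reported in \cite[Theorem 4.1 and Remark 4.2]{PV26} tests the conditions of Proposition \ref{prop:PV} for every residue class of $m$ modulo $e$. It runs over all $e\le10^7$ for $n\le6$, and over all $e\le10^6$ for $n=8,10$.

\begin{proof}[Proof of Corollary \ref{corD}]
By Theorem \ref{thmA}, the exceptional denominators in dimensions $4,6,8,10$ are at most $420$, $510$, $2046$ and $8190$ respectively. So the search was exhaustive, which proves the first two assertions.

Let now $n=12$, so $N=14$. If $e=p^aM$ is split, \eqref{eq:split} gives $p^a=2$, $3$ or $4$, with $M$ dividing respectively
$$
2^{14}-1=3\cdot43\cdot127,\qquad3^7-1=2\cdot1093,\qquad2^7-1=127.
$$
For $e=3,4,6$, and for $e=2M$ with $M\mid2^7+1=3\cdot43$, the splitting conditions force $-1\in H$. The other seven values are those in the statement. They all occur: take $u\equiv-1\pmod{p^a}$ and $u\equiv p\pmod M$. Then $e\mid d$, the splitting conditions hold, and $-1\notin H$ because $u$ has order $7$ modulo $127$ or $1093$.

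Suppose that $e$ is non-split, and keep the notation of Section \ref{sec3}. Since $e$ divides $(1+u^7)(1+u+\cdots+u^6)$ and not the first factor, some prime $r\mid e$ divides the second. Then $u^7\equiv1\pmod r$ and $r\ge7$. By \eqref{eq:key} we have $\nu\mid28$, so $S\subseteq\{2,3,5,29\}$.

If $r=29$, a character of order $4$ modulo $29$ is odd, trivial on $H$, and non-trivial at $2$, $3$ and $5$. So $S$ is not a cover, which is a contradiction.

Hence $r\neq29$, so $r\mid M$ and $\nu h\mid14$. If $29\in S$, then $\nu=14$, $h=1$ and $M\le p+1\le6$, which is absurd. Thus $S\subseteq\{2,3,5\}$ and $\nu\le2$, so that $p=2$ and $q\in\{3,5\}$. As $|W|$ divides $28$, the prime $r$ divides both $q^{28}-1$ and
$$
2^{28}-1=3\cdot5\cdot29\cdot43\cdot113\cdot127.
$$
But neither $3^{28}$ nor $5^{28}$ is congruent to $1$ modulo $43$, $113$ or $127$. So there are no non-split denominators for $n=12$.
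\end{proof}

\begin{rmk}
With the lists of \cite{PV26}, the two remaining maxima are $\max\cE^2(\cK)=120$ and $\max\cE^4(\cK)=210$. Both exceed $2^{n+3}-2$, so the formula of Theorem \ref{thmA} holds exactly for $n\ge6$.
\end{rmk}

\end{document}
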